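\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\MM}{\overline{M}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}

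\title{Every plane curve singularity occurs in the minimal model program for the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every reduced plane curve singularity occurs on a stable point of a model $\MM_g(\alpha)=\Proj\bigoplus_m H^0(m(K+\alpha\delta))$ of the moduli space of curves with $\alpha>-1/6$. The bound $-1/6$ is optimal. We also prove that every plane curve singularity with $\delta$-invariant at most $24$ occurs on the canonical model of $\MM_g$, for all $g\geq 49$. The main tool is a Brill--Noether and Petri theorem for pencils on curves with arbitrary prescribed planar singularities.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the following

\smallskip
\textbf{Question:} Which singular curves does the minimal model program of $\MM_g$ produce, and which ones lie on its canonical model?
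\smallskip

The first steps of the program introduce cusps and tacnodes \cite{HH1,HH2,CTV}, and the next step of the Hassett--Keel program introduces ramphoid cusps \cite{AFSV}. Alper, Fedorchuk and Smyth \cite{AFS0} predicted that many more singularities appear later on, and computed the expected critical values for singularities with a $\mathbb G_m$-action. These predictions are hard to reach by crossing one wall at a time. Here we do not cross any wall: we produce sections of $K+\alpha\delta$ that do not vanish at a given singular curve.

\subsection*{Semistable and stable curves}

We work over $\bbC$, with $g\geq3$. Let $\U_g$ be the stack of reduced, connected, locally planar projective curves of arithmetic genus $g$ with ample dualising sheaf. It is smooth and irreducible, and the complement of $\M_g$ in it has codimension two. Hence line bundles on $\M_g$ and their sections extend uniquely to $\U_g$. For a rational number $\alpha$, set
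$$
L_\alpha:=K_{\M_g}+\alpha\delta=13\lambda-(2-\alpha)\delta,\qquad
\MM_g(\alpha):=\Proj\bigoplus_{m\geq0}H^0(\M_g,\lfloor mL_\alpha\rfloor).
$$
For $0\leq\alpha\leq1$ these are the log canonical models of the Hassett--Keel program, and $\MM_g(0)$ is the canonical model when $\MM_g$ is of general type. We also allow $\alpha<0$, where the ring is not known to be finitely generated.

\begin{definition}
A curve $C$ in $\U_g$ is \emph{$\alpha$-semistable} if a section of a positive multiple of $L_\alpha$ does not vanish at $C$. It is \emph{$\alpha$-stable} if moreover it has an open neighbourhood in the $\alpha$-semistable locus that is a separated Deligne--Mumford stack whose coarse space maps to $\MM_g(\alpha)$ by an open embedding.
\end{definition}

So all the smoothings of an $\alpha$-semistable curve have the same limit in $\MM_g(\alpha)$. Near an $\alpha$-stable curve $C$, the model $\MM_g(\alpha)$ is a moduli space of curves, with local chart $\Def(C)/\Aut(C)$.

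Let $\fS$ be a non-empty finite list of analytic types of reduced plane curve singularities, and let $d(\fS)$ be the sum of their $\delta$-invariants. A curve \emph{of type $\fS$} is an integral projective curve whose singularities are exactly those in the list. For each $g\geq d(\fS)$, the curves of type $\fS$ and arithmetic genus $g$ form an irreducible family, so we can speak of the general one.

\subsection*{Main Results}

Set
\begin{equation}\label{E:sg}
s_g:=\begin{cases}6+\dfrac{12}{g+1}&\text{if $g$ is odd,}\\[2mm] 6+\dfrac{14g+4}{g(g+2)}&\text{if $g$ is even,}\end{cases}
\qquad\qquad \alpha_g:=2-\frac{13}{s_g}>-\frac16 .
\end{equation}
Our first result says that all planar singularities occur, and identifies the range of $\alpha$ that is needed to see them all.

\begin{theoremalpha}[=Theorems \ref{T:ss} and \ref{T:stable}, Proposition \ref{P:sharp}]\label{T:A}
Let $\fS$ be any list of plane curve singularities, let $g\geq\max\{d(\fS),3\}$, and let $C$ be a general curve of type $\fS$ and genus $g$.
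\begin{enumerate}[(i)]
\item The curve $C$ is $\alpha_g$-semistable.
\item If $g$ is even and $g>2d(\fS)$, then $C$ is $\alpha$-stable for all $\alpha$ in an open interval that has $\alpha_g$ as an endpoint.
\item For every $\alpha\in(-1/6,1]$ there is a plane curve singularity that lies on no integral $\alpha$-semistable curve, in any genus.
\end{enumerate}
\end{theoremalpha}

One has $\alpha_g\geq0$ for $g\leq24$ and for $g=26$, while $\alpha_g<0$ in the other genera. Negative values are unavoidable by (iii). Our second result moves information from genus $24$ to the canonical model in every large genus.

\begin{theoremalpha}[=Theorem \ref{T:can}]\label{T:B}
Assume that $d(\fS)\leq24$ and $g\geq49$, and let $C$ be a general curve of type $\fS$ and genus $g$. Then some pluricanonical form on $\M_g$ does not vanish at $C$. If $g$ is even, then $C$ is $0$-stable, so that $\Def(C)/\Aut(C)$ is a local chart of the canonical model of $\MM_g$.
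\end{theoremalpha}

For example, the canonical model carries the ordinary points of multiplicity up to $7$ and the branches $y^5=x^{13}$ and $y^7=x^9$. It also carries all their deformations, whether or not they are quasi-homogeneous.

Both results rest on the following statement. By a \emph{pencil of degree $k$} on an integral curve we mean a torsion-free sheaf $F$ of rank one and degree $k$, together with a two-dimensional space of sections that generates $F$.

\begin{theoremalpha}[=Theorem \ref{T:pencils}]\label{T:C}
On a general curve $C$ of type $\fS$ and genus $g\geq d(\fS)$, the pencils of degree $k$ form a family of dimension at most $2k-g-2$. Those for which $F$ is not locally free form a family of dimension at most $2k-g-3$. Those for which $F$ is locally free satisfy $H^0(\omega_C\otimes F^{-2})=0$.
\end{theoremalpha}

Here a family of negative dimension is empty. Theorem \ref{T:C} is proved in Section \ref{S:pencils}. It implies that $C$ avoids the Harris--Mumford divisor in odd genus and the Gieseker--Petri divisor in even genus; these have slope $s_g$, and this gives semistability (Section \ref{S:ss}). In Section \ref{S:stable} we use the minimal pencils to build a quasi-projective neighbourhood of $C$, and we deduce stability. In Section \ref{S:can} we prove Theorem \ref{T:B} by lifting sections from the boundary divisor $\Delta_{24}$.

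\subsection*{Relation with earlier work}

In arbitrary genus, $\MM_g(\alpha)$ has been described for $\alpha>2/3-\epsilon$, where only the singularities $A_1,\dots,A_4$ occur \cite{HH1,HH2,AFSV}. Tasin and Viviani \cite{TV} revisit the program through $\Theta$-stability, and the next flip is listed as an open problem in \cite{AHL}. Beyond this range, the semistability of Hilbert points in \cite{AFS1} gives curves with higher $A_k$-singularities, and further simple singularities appear in small genus, see for instance \cite{CJL}. Stacks of curves with $A_r$-singularities are studied in \cite{GMP}.

For nodal and for cuspidal rational curves, the Brill--Noether theorem is due to Griffiths--Harris \cite{GH} and Eisenbud--Harris \cite{EH1}. Our proof of Theorem \ref{T:C} follows the classical count of branch points and the infinitesimal argument of Arbarello--Cornalba \cite{AC}. The new point is that the conditions imposed by an arbitrary planar singularity are controlled by the irreducibility of the compactified Jacobian \cite{AIK,Rego}. Part (iii) of Theorem \ref{T:A} is the computation of \cite{AFS0} for ordinary multiple points. Lemma \ref{L:lift} is a variant of the extension theorems of Hacon--McKernan and Takayama \cite{HMc,Tak}.

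\subsection*{Open questions}

We describe $\MM_g(\alpha)$ only near the curves above; we do not claim that the whole model is a moduli space of curves. The following questions remain.
\begin{enumerate}
\item Which planar singularities lie on the canonical model for large $g$? The bound $24$ comes from the method. Ordinary points of multiplicity at least $14$ on integral curves are excluded by Proposition \ref{P:sharp}.
\item Do the statements on stability hold in odd genus?
\item Does Theorem \ref{T:C} hold for linear series of higher dimension?
\end{enumerate}

\section*{Notation and background}

The space $\Pic(\U_g)_\bbQ=\Pic(\M_g)_\bbQ$ has basis $\lambda,\delta_0,\dots,\delta_{\lfloor g/2\rfloor}$. We put $\delta=\sum\delta_i$ and $K=13\lambda-2\delta$. The class $\kappa=12\lambda-\delta$ is ample on $\MM_g$. For $\alpha<2$, the class $L_\alpha$ is a positive multiple of $s\lambda-\delta$ with $s=13/(2-\alpha)$.

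For a curve $C$ in $\U_g$, we denote by $\Gamma(C)\subset\Pic(\U_g)_\bbQ$ the convex cone of classes of effective $\bbQ$-divisors whose support does not contain $C$. Thus $C$ is $\alpha$-semistable if and only if $L_\alpha\in\Gamma(C)$. If $C$ is integral, then $\delta_i\in\Gamma(C)$ for all $i\geq1$.

\begin{fact}[\cite{HM}, {\cite[Thms. 1 and 2]{EH2}}]\label{F:div}
\noindent
\begin{enumerate}[(i)]
\item If $g=2k-1$, the closure of the locus of smooth curves with a $g^1_k$ supports an effective divisor whose class is a positive multiple of
$$(g+3)\lambda-\frac{g+1}{6}\delta_0-\sum_{i\geq1}i(g-i)\delta_i.$$
\item If $g=2k-2$, the closure of the locus of smooth curves with a $g^1_k$ whose Petri map is not injective supports an effective divisor whose class is a positive multiple of
$$(6k^2+k-6)\lambda-k(k-1)\delta_0-\sum_{i\geq1}b_i\delta_i,$$
where $b_1=(2k-3)(3k-2)$, $b_2=3(k-2)(4k-3)$ and $b_i\geq b_2$ for $i\geq2$.
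\end{enumerate}
\end{fact}

In both cases we rescale the divisor to an effective $\bbQ$-divisor
\begin{equation}\label{E:Dg}
D_g\sim_\bbQ s_g\lambda-\delta_0-\sum_{i\geq1}\beta_i\delta_i ,
\end{equation}
and we use the same name for its closure in $\U_g$. Note that $\beta_i>1$ for all $i\geq 1$, and that $\beta_i\geq7$ if $i\geq2$ and $g\geq7$.

\begin{fact}[\cite{AIK,Rego}]\label{F:AIK}
The torsion-free sheaves of rank one and fixed degree on an integral locally planar curve of arithmetic genus $g$ are parametrised by an irreducible projective variety of dimension $g$, in which line bundles are dense. In a family of such curves, these varieties form a proper family.
\end{fact}

\section{Pencils on curves with prescribed singularities}\label{S:pencils}

This section contains the proof of Theorem \ref{T:C}, together with a complement on branch divisors that is needed in Section \ref{S:stable}. Fix $\fS$, write $d=d(\fS)$, and let $g\geq d$. The branch divisor of a finite map $f:C\to\P^1$ is the divisor of the discriminant of $f_*\cO_C$.

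\begin{theorem}\label{T:pencils}
Let $C$ be a general curve of type $\fS$ and genus $g$, and set $\rho=2k-g-2$.
\begin{enumerate}[(i)]
\item The pencils of degree $k$ on $C$ form a family of dimension at most $\rho$, and those that are not locally free form a family of dimension at most $\rho-1$.
\item If $F$ is the line bundle of a locally free pencil of degree $k$, then $H^0(\omega_C\otimes F^{-2})=0$.
\item If $\rho=0$, the branch divisor of every map $C\to\P^1$ of degree $k$ has all its multiplicities at most $3d$.
\end{enumerate}
\end{theorem}

\subsection{The parameter space}

Let $A$ be the product of the complete local rings in the list $\fS$, and let $\wt A=\prod_{i=1}^r\bbC[[t_i]]$ be its normalisation, so that $\dim\wt A/A=d$. Choose $N\geq3$, larger than the multiplicities of all the branches, such that $\fc:=\prod_i t_i^N\bbC[[t_i]]$ is contained in $A$.

Let $\Sigma$ be the moduli space of smooth connected curves $\wt C$ of genus $g-d$ with distinct points $p_1,\dots,p_r$ and isomorphisms $\cO_{\wt C,p_i}/\mathfrak m^N\cong\bbC[t_i]/(t_i^N)$. These objects have no automorphisms. The space $\Sigma$ is smooth and irreducible, with tangent space $H^1(T_{\wt C}(-N\sum p_i))$, so that
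\begin{equation}\label{E:dimS}
\dim\Sigma=3(g-d)-3+rN .
\end{equation}
The functions whose jets lie in $A/\fc\subset\wt A/\fc$ form the structure sheaf of a curve $C$ of type $\fS$ and genus $g$, with normalisation $\nu:\wt C\to C$. Every such curve arises in this way. The word ``general'' refers to a dense open subset of $\Sigma$.

\subsection{The local count}

For $j\geq0$, let $Q_j$ be the set of $A$-submodules $M\subset\wt A$ of colength $j$ with $\wt AM=\wt A$. Such a module contains $\fc M=\fc$, so $Q_j$ is a locally closed subvariety of a Grassmannian of $\wt A/\fc$. A general element of $M$ is a unit of $\wt A$. Therefore $j\leq d$, with equality if and only if $M$ is free.

\begin{lemma}\label{L:Q}
We have $\dim Q_d\leq d$, and $\dim Q_j\leq d-1$ for $j<d$.
\end{lemma}
\begin{proof}
Take a curve $C_0$ of type $\fS$ with normalisation $\nu:\P^1\to C_0$; it has genus $d$. A module $M\in Q_j$ defines a subsheaf $F_M\subset\nu_*\cO_{\P^1}$ whose pull-back modulo torsion is $\cO_{\P^1}$. An isomorphism $F_M\cong F_{M'}$ induces an automorphism of $\cO_{\P^1}$, which is a scalar, and so $M=M'$. Hence $Q_j$ injects into a compactified Jacobian of $C_0$, and its image avoids the line bundles if $j<d$. Now apply Fact \ref{F:AIK}.
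\end{proof}

This is the only point of the section where planarity is used.

Let $J=\P^1(\wt A/\fc)$ be the space of jets of maps from the $r$ branches to $\P^1$. It is the quotient of the space of unimodular pairs $(a,b)$ in $\wt A/\fc$ by the free action of the unit group, which has dimension $rN$. Let $J_j\subset J$ be the locus of jets $[a:b]$ such that $Aa+Ab$ has colength $j$. To give such a pair we first choose $M\in Q_j$, and then two elements of $M/\fc$. Therefore
\begin{equation}\label{E:dimJ}
\dim J_j\leq\dim Q_j+2(rN-j)-rN=\dim Q_j+rN-2j .
\end{equation}
The locus $J_d=\P^1(A/\fc)$ is irreducible.

\subsection{The global count}

For $n\geq1$, let $Y^n$ be the space of pairs formed by a point of $\Sigma$ and a map $f:\wt C\to\P^1$ of degree $n$. Taking the jets of $f$ at the points $p_i$ gives a morphism $Y^n\to J$.

\begin{lemma}\label{L:fibres}
Every fibre of $Y^n\to J$ has dimension at most $b:=2(g-d)-2+2n$.
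\end{lemma}
\begin{proof}
Fix a jet $\phi=(\phi_i)$; this fixes the values $f(p_i)$. Stratify the fibre by the ramification indices $e_i$ of $f$ at the points $p_i$. The branch divisor of $f$ is
\begin{equation}\label{E:branch}
\sum_i(e_i-1)f(p_i)+B',\qquad B'\geq0,\quad\deg B'=b-\sum_i(e_i-1).
\end{equation}
By the Riemann existence theorem, $B'$ determines $(\wt C,f,p_1,\dots,p_r)$ up to finitely many choices.

It remains to choose coordinates at $p_i$ in which $f$ has jet $\phi_i$. If they exist, they form a torsor under the stabiliser of $\phi_i$ in $\Aut(\bbC[t]/(t^N))$. This group is conjugate to the stabiliser of $t^{e_i}$, so it has dimension $\min\{e_i,N\}-1\leq e_i-1$. Adding the two contributions gives at most $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pencils}]
Part (i): a pencil on $C$, together with a basis of its space of sections, defines a map $f:\wt C\to\P^1$. The sheaf $F$ is recovered as the subsheaf of $\nu_*f^*\cO(1)$ generated by the two sections. If this subsheaf has colength $j$, then the jet of $f$ lies in $J_j$. Comparing Euler characteristics, we find that $f$ has degree $n=k-d+j$.

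Let $Y_j\subset Y^n$ be the preimage of $J_j$. By \eqref{E:dimS}, \eqref{E:dimJ} and Lemma \ref{L:fibres},
\begin{equation}\label{E:count}
\begin{aligned}
\dim Y_j-\dim\Sigma&\leq 2(g-d)-2+2(k-d+j)+\dim Q_j-2j-3(g-d)+3\\
&=\rho+3+(\dim Q_j-d).
\end{aligned}
\end{equation}
The group $\operatorname{PGL}_2$ acts freely on the fibres of $Y_j\to\Sigma$ by changing the basis. Hence (i) follows from Lemma \ref{L:Q}.

Part (ii): the points of $Y_d$ are the maps $f:C\to\P^1$ of degree $k$. Stratify $Y_d$ by smooth locally closed subsets. By generic smoothness, if $C$ is general, then each such $f$ extends along every tangent vector of $\Sigma$. The obstruction to extending $f$ is the map
$$H^1\Big(\wt C,T_{\wt C}\big(-N\sum p_i\big)\Big)\longrightarrow H^1(C,f^*T_{\P^1})=H^1(C,F^2)$$
induced by $df:\nu_*T_{\wt C}(-N\sum p_i)\to f^*T_{\P^1}$, so this map is zero. It is also surjective, because $df$ is generically an isomorphism. Thus $H^1(F^2)=0$, and we conclude by Serre duality.

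Part (iii): assume that $\rho=0$. A $\operatorname{PGL}_2$-invariant locus in $Y_d$ of dimension smaller than $\dim\Sigma+3$ does not dominate $\Sigma$. By the count \eqref{E:count}, this applies to the preimage of any invariant proper closed subset of $J_d$. So we may assume that $f$ takes distinct values at the distinct singular points of $C$, and that each $e_i$ is the multiplicity of the $i$-th branch. It also applies to the locus where the divisor $B'$ of \eqref{E:branch} is not reduced or contains some $f(p_i)$, because there the bound of Lemma \ref{L:fibres} drops by one.

The branch divisor of $C\to\P^1$ is the sum of \eqref{E:branch} and $\sum_x2d_xf(x)$, where $d_x$ is the $\delta$-invariant of the singular point $x$. A branch of multiplicity $e$ has $\delta$-invariant at least $e-1$. Hence the multiplicity at $f(x)$ is at most $3d_x$, and all the other multiplicities are equal to one.
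\end{proof}

\section{Semistability}\label{S:ss}

We now prove parts (i) and (iii) of Theorem \ref{T:A}.

\begin{theorem}\label{T:ss}
Let $g\geq\max\{d(\fS),3\}$. A general curve $C$ of type $\fS$ and genus $g$ does not lie on $D_g$. In particular, it is $\alpha_g$-semistable.
\end{theorem}
\begin{proof}
Let $k$ be as in Fact \ref{F:div}, and suppose that $C$ lies on $D_g$. Then $C$ is the limit of smooth curves $C_t$ with line bundles $L_t$ of degree $k$ that carry the special $g^1_k$. By properness, $L_t$ has a limit $F$ on $C$, which is torsion-free of rank one and degree $k$, with $h^0(F)\geq2$. Any two independent sections of $F$ generate a pencil of degree at most $k$.

If $g=2k-1$, this contradicts Theorem \ref{T:pencils}(i).

If $g=2k-2$, the same statement shows that any two independent sections generate $F$, and that $F$ is locally free. It follows that $h^0(F)=2$, since otherwise two independent sections would have a common zero. Moreover, $H^0(\omega_C\otimes F^{-2})=0$ by Theorem \ref{T:pencils}(ii). By semicontinuity, for general $t$ the bundle $L_t$ is globally generated, with $h^0(L_t)=2$ and $H^0(\omega_{C_t}\otimes L_t^{-2})=0$. Its Petri map is then injective by the base point free pencil trick, which is a contradiction.

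Finally, $s_g\lambda-\delta=D_g+\sum_{i\geq1}(\beta_i-1)\delta_i$ lies in $\Gamma(C)$.
\end{proof}

\begin{proposition}\label{P:sharp}
Let $\alpha<2$. An integral curve in $\U_g$ with an ordinary point of multiplicity $m\geq3$ is not $\alpha$-semistable if
$$s:=\frac{13}{2-\alpha}>\frac{6m}{m-1}.$$
\end{proposition}

For $\alpha>-1/6$ we have $s>6$, so the inequality holds for all large $m$. For $\alpha=0$ it holds for $m\geq14$.

\begin{proof}
Semistability is an open condition. After smoothing the other singular points, we may assume that the ordinary point $\phi(x,y)=0$ is the only singularity of $C$. Take a smoothing of $C$ over a disc with local equation $\phi(x,y)+t^m=0$. Blowing up the origin gives a family of stable curves, whose new component is a smooth plane curve $E$ of degree $m$.

The surface singularity has geometric genus $\binom m3$. The curve $E$ has discrepancy $2-m$ and self-intersection $-m$. So the line bundles $\lambda$ and $\kappa$ of the original family are those of the stable family, twisted at $t=0$ by $\binom m3$ and by $m(m-2)^2$ respectively.

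Now $s\lambda-\delta=\kappa-(12-s)\lambda$. A section of its $l$-th power is regular on the stable family. On the original family it therefore vanishes at $t=0$ to order at least
$$l\Big(m(m-2)^2-(12-s)\binom m3\Big),$$
which is positive when $s>6m/(m-1)$.
\end{proof}

\section{Stability}\label{S:stable}

Throughout this section $g=2k-2$ is even, $g>2d(\fS)$, and $C$ is a general curve of type $\fS$ and genus $g$. Our goal is the following result.

\begin{theorem}\label{T:stable}
If $L_\alpha$ lies in the interior of $\Gamma(C)$, then $C$ is $\alpha$-stable. This holds for all $\alpha$ in an open interval that has $\alpha_g$ as an endpoint.
\end{theorem}

The stack $\U_g$ is far from being separated, so we first need a good neighbourhood of $C$.

\begin{proposition}\label{P:nbhd}
The curve $C$ has an open neighbourhood $\V\subset\U_g$ that is a separated Deligne--Mumford stack with quasi-projective coarse space.
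\end{proposition}
\begin{proof}
Let $\V$ be the locus of integral curves on which every torsion-free sheaf $F$ of rank one and degree $k$ with $h^0(F)\geq2$ has the following properties:
\begin{itemize}
\item $F$ is a globally generated line bundle with $h^0(F)=2$;
\item $H^0(\omega\otimes F^{-2})=0$;
\item the branch divisor of the associated map to $\P^1$, which has degree $3g$, is stable for the action of $\operatorname{SL}_2$.
\end{itemize}
These conditions are open in the relative scheme $W^1_k$, which is proper over the locus of integral curves. So $\V$ is open. The curve $C$ satisfies the first two conditions by the proof of Theorem \ref{T:ss}. It satisfies the third one by Theorem \ref{T:pencils}(iii), since $3d(\fS)<3g/2$.

Let $\W\to\V$ be the relative $W^1_k$. The Petri map is bijective at each of its points, so it is \'etale. Being proper and dominant, it is finite and surjective. We regard $\W$ as the stack of maps $f$ of degree $k$ from a curve in $\V$ to a smooth rational curve.

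For such a map, the trace gives a splitting $f_*\cO=\cO\oplus E^\vee$, where $E$ has rank $k-1$ and degree $g+k-1=3(k-1)$. We have $H^0(E(-4))=H^0(\omega\otimes F^{-2})=0$, and so $E\cong\cO(3)^{k-1}$.

Let $Z$ be the affine scheme of commutative algebra structures on $\cO\oplus\cO(-3)^{k-1}$ whose unit is $(1,0)$ and whose trace vanishes on the second summand. The automorphism group $G=(\operatorname{SL}_2\times\operatorname{GL}_{k-1})/\mu_2$ of the pair $(\P^1,\cO(-3)^{k-1})$ is reductive and acts on $Z$. Let $Z^s\subset Z$ be the open subset where the discriminant is a stable binary form. Then $\W$ is an open substack of $[Z^s/G]$.

The discriminant defines an affine $G$-invariant morphism from $Z^s$ to the quasi-projective moduli space of stable binary forms of degree $3g$. All stabilisers on $Z^s$ are finite, because a stable binary form and a generically \'etale algebra both have finitely many automorphisms. By geometric invariant theory, $G$ acts properly on $Z^s$, with a quasi-projective geometric quotient.

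Hence $\W$ is a separated Deligne--Mumford stack with quasi-projective coarse space. These properties descend along the finite \'etale surjection $\W\to\V$; for the last one, take the norm of an ample line bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stable}]
Shrink $\V$ so that its coarse space is affine. Let $P$ be the sum of the divisorial components of $\U_g\setminus\V$. If $L_\alpha$ lies in the interior of $\Gamma(C)$, then $mL_\alpha-P\in\Gamma(C)$ for $m\gg0$. So some multiple of $L_\alpha$ has a section $\sigma$ that vanishes on $P$ and not at $C$.

The open substacks $\V_\sigma\subset(\U_g)_\sigma$ where $\sigma\neq0$ differ in codimension at least two, so they have the same ring of regular functions. This ring is the coordinate ring of the open subset $\{\sigma\neq0\}$ of $\MM_g(\alpha)$. Since the coarse space of $\V_\sigma$ is affine, it maps isomorphically onto that subset. Thus $C$ is $\alpha$-stable.

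For the second assertion, note that every line bundle on $\U_g$ has a power that descends to the coarse space of $\V$. That power has a rational section with neither a zero nor a pole at $C$. Hence $\Gamma(C)$ spans $\Pic(\U_g)_\bbQ$.

The classes $D_g,\delta_1,\dots,\delta_{g/2}$ lie in $\Gamma(C)$ and form a basis of a hyperplane $H$. The class $L_{\alpha_g}$ has positive coordinates in this basis. Since $\Gamma(C)$ contains a class outside $H$, its interior contains all the classes near $L_{\alpha_g}$ on one side of $H$. The line $\{L_\alpha\}$ is transverse to $H$, because $\delta\notin H$, and the assertion follows.
\end{proof}

\section{The canonical model}\label{S:can}

In this last section we prove Theorem \ref{T:B}.

\begin{theorem}\label{T:can}
Assume that $d(\fS)\leq24$ and $g\geq49$. A general curve $C$ of type $\fS$ and genus $g$ is $0$-semistable, and it is $0$-stable if $g$ is even.
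\end{theorem}

Theorem \ref{T:ss} in genus $24$ gives a section on $\Delta_{24}$. We lift it to $\M_g$, at the price of a pole along $\Delta_{24}$ and of a slope slightly above $13/2$. Adding a multiple of $D_g$ then corrects both defects. We use that $\MM_h$ is of general type for $h\geq24$ \cite{HM,EH2}. In particular, $\MM_{h,1}$ is not uniruled for $h\geq 24$.

\subsection{Two lemmas on pluricanonical forms}

\begin{lemma}\label{L:lift}
Let $X$ be a smooth projective variety of general type, and let $S\subset X$ be a smooth prime divisor that is not uniruled. Let $A$ be a semiample $\bbQ$-divisor which is $\bbQ$-linearly equivalent to the sum of an ample $\bbQ$-divisor and an effective one not containing $S$. Then every section of a multiple of $K_S+A|_S$ has a power that is the residue of a section of a multiple of $D:=K_X+S+A$.
\end{lemma}
\begin{proof}
By the assumption on $A$, the divisor $S+A$ is $\bbQ$-linearly equivalent to a big klt boundary. By \cite{BCHM} there is a $D$-minimal model program $X\dashrightarrow X'$ that ends with the transform $D'$ of $D$ nef and big. The divisors that it contracts are uniruled. So it is an isomorphism on an open subset $U$ that meets $S$.

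Represent $A$ by $1/l$ times a general member of $|lA|$, with $l\geq2$ sufficiently divisible. Then $(X,S+A)$ is plt, $(S,A|_S)$ is canonical, and every component of $A|_S$ meets $U$. The transformed pair $(X',S'+A')$ is plt. Hence $S'$ is normal and $D'|_{S'}=K_{S'}+\Theta$, where $\Theta$ is at least the strict transform of $A|_S$.

A section $\sigma$ of $m(K_S+A|_S)$ is an $m$-canonical form with poles bounded by $mA|_S$. Since $(S,A|_S)$ is canonical, $\sigma$ has no pole along any divisor that is exceptional over $S$. Therefore it is also a section of $m(K_{S'}+\Theta)$.

After taking a power, we may assume that $m\geq2$ and that $mD'$ is Cartier. We have $mD'-S'\sim_\bbQ K_{X'}+A'+(m-1)D'$, with $(X',A')$ klt. So $H^1(X',mD'-S')=0$ by Kawamata--Viehweg vanishing, and $\sigma$ lifts to $H^0(X',mD')=H^0(X,mD)$.
\end{proof}

We identify $\M_{h,1}$ with the universal curve over $\M_h$, so that $\psi$ is the relative dualising sheaf and $K_{\M_{h,1}}=13\lambda-2\delta+\psi$. The next lemma is a local form of the extension theorem of Harris and Mumford.

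\begin{lemma}\label{L:RT}
Let $h\geq4$, and let $N$ be a line bundle on the coarse space $\MM_{h,1}$. Let $\sigma$ be a section of $mK_{\M_{h,1}}+N$ that vanishes on the pull-back of $5m\delta_1$ from $\M_h$. Then $\sigma$ is a regular section of $mK_Y+N$ on every resolution $Y$ of $\MM_{h,1}$.
\end{lemma}
\begin{proof}
We work near a general point of a prime divisor $E=\{z=0\}$ of $Y$. Let $e$ be the least integer such that the map to $\MM_{h,1}$ lifts to the stack after the base change $z=\zeta^e$. If $e=1$ there is nothing to prove. Otherwise $\mu_e$ acts faithfully on the corresponding stable curve $B$ of genus $h$.

Choose coordinates $t_i$ on $\Def(B)$ with weights $0\leq a_i<e$, so that the pull-back of $t_i$ is divisible by $\zeta^{a_i}$. A local generator of $K_{\M_{h,1}}$ is $dt_1\wedge\dots\wedge dt_{3h-3}\wedge\eta$, where $\eta$ has the form $du$ or $du/u$. Its pull-back is $\zeta^{\sum a_i}$ times a top form with at most a logarithmic pole along $\zeta=0$. Hence $\sigma$ is regular along $E$ provided that
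$$\operatorname{ord}_\zeta(\varphi)+m\sum a_i\geq me,$$
where $\varphi$ is the local coefficient of $\sigma$.

This is clear if $\sum a_i\geq e$. If $\sum a_i<e$, then by \cite[Thm. 2]{HM} the group $\mu_e$ acts only on one elliptic tail of $B$. In this case $e\leq6$, and the coordinate that smooths the node of the tail has non-zero weight. So $\sum a_i\geq1$ and $\operatorname{ord}_\zeta(\varphi)\geq5m$, and the inequality holds again.
\end{proof}

\subsection{Lifting from the boundary}

Set $m_0=255456$, $n_0=4044$ and $\epsilon=n_0/m_0$. Note that $11\epsilon>1/6$.

\begin{proposition}\label{P:pole}
Under the assumptions of Theorem \ref{T:can}, the class $T:=K+\delta_{24}+\epsilon\kappa$ lies in $\Gamma(C)$.
\end{proposition}
\begin{proof}
The class $\kappa$ pulls back under the gluing map
$$\xi:\M_{24,1}\times\M_{g-24,1}\to\M_g$$
to the sum of the ample classes $\kappa_1=12\lambda-\delta+\psi$ of the two factors. We construct a section of a multiple of $K_{\M_{h,1}}+\epsilon\kappa_1$ on each factor.

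Let $C_1$ be a general curve of type $\fS$ and genus $24$, with a general point $p$. By Fact \ref{F:div} with $k=13$ and Theorem \ref{T:ss}, there is an effective $\bbQ$-divisor $P\sim_\bbQ1021\lambda-156\delta$ on $\U_{24}$ that avoids $C_1$. It contains $\delta_1$ with coefficient at least $851-156=695$. On the universal curve, the Wronskian of the canonical system defines an effective divisor $W\sim300\psi-\lambda$. It avoids $(C_1,p)$, because $C_1$ is integral and $p$ is general. Now
$$3301P+865W\sim_\bbQ3369456\lambda-514956\delta+259500\psi=m_0K_{\M_{24,1}}+n_0\kappa_1 .$$
We obtain a section $\sigma_1$ of a multiple of $K_{\M_{24,1}}+\epsilon\kappa_1$ whose extension does not vanish at $(C_1,p)$. Since $3301\cdot695>5m_0$, Lemma \ref{L:RT} shows that $\sigma_1$ is regular on a resolution of $\MM_{24,1}$.

On a resolution $Y$ of $\MM_{g-24,1}$, the class $K_Y$ is pseudoeffective because $Y$ is not uniruled \cite{BDPP}. So a multiple of $K_Y+\epsilon\kappa_1$ has a non-zero section $\sigma_2$. We take $\sigma_1$ and $\sigma_2$ in the same degree.

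Let $X\to\MM_g$ be a resolution on which the strict transform $S$ of $\Delta_{24}$ is smooth. Since $g\neq48$, the divisor $S$ is birational to $\MM_{24,1}\times\MM_{g-24,1}$, which is not uniruled. Apply Lemma \ref{L:lift} to $\sigma_1\boxtimes\sigma_2$, with $A$ the pull-back of $\epsilon\kappa$, and pull the resulting form back to $\M_g$. We get a section $\tau$ of a multiple of $T$ whose residue along $\Delta_{24}$ is a power of $\sigma_1\boxtimes\sigma_2$.

Extend $\tau$ to $\U_g$. The map $\xi$ is also defined on the smooth stack of pairs formed by an integral locally planar curve of genus $24$ with a smooth marked point and a smooth pointed curve of genus $g-24$. On this stack, the residue isomorphism and the above identity of sections hold over the nodal locus. They hold everywhere, because the complement has codimension two. So $\tau$ does not vanish at $C_1\cup_pC_2$ for a general pointed curve $C_2$.

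Reduced curves have no local-to-global obstructions to deformations. Hence we can smooth the node $p$ while keeping the other singularities unchanged. This shows that $\tau$ is non-zero at some curve of type $\fS$ and genus $g$, and therefore at the general one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:can}]
Since $g\geq49$, we have $6<s_g<13/2$. Therefore
$$t:=\frac{11\epsilon}{13-2s_g}>11\epsilon>\frac16 .$$
From \eqref{E:Dg} we get
$$
T+tD_g+\sum_{i\geq1}c_i\delta_i=\frac{2+\epsilon+t}{2}\,K,\qquad
c_i=\begin{cases}t(\beta_i-1)&\text{if }i\neq24,\\ t(\beta_{24}-1)-1&\text{if }i=24.\end{cases}
$$
All the $c_i$ are positive, because $\beta_i>1$ and $\beta_{24}\geq7$.

The classes $T$, $D_g$ and $\delta_i$ for $i\geq1$ lie in $\Gamma(C)$, by Proposition \ref{P:pole} and Theorem \ref{T:ss}. They form a basis of $\Pic(\U_g)_\bbQ$, since $T$ has slope greater than $13/2$ and $D_g$ has slope less than $13/2$. Hence $K$ lies in the interior of $\Gamma(C)$. So $C$ is $0$-semistable. If $g$ is even, then $C$ is $0$-stable by Theorem \ref{T:stable}, which applies because $g>48\geq2d(\fS)$.
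\end{proof}

\end{document}
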